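\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\bk}{{\bf k}}
\newcommand{\B}{{\sf B}}
\newcommand{\F}{{\sf F}}
\newtheorem{result}{Result}

\begin{document}

\begin{center}
{\large Grading dependence and Jordan cells of the integrable\\
$U_q[Sl(n|m)]$ vertex model with mixed representations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study how the transfer matrix built from the vector representation of $U_q[Sl(n|m)]$ and its dual depends on the grading. An explicit matrix product operator intertwines neighbouring gradings. It shows that all $\frac{(n+m)!}{n!m!}$ models have the same spectrum, for all values of the parameters. These models are nevertheless inequivalent, because the periodic transfer matrix has Jordan cells at generic $q$. We find such cells exactly in a family of sectors, for any length. Their sizes are the soliton lengths of a word of parities, read as a state of the periodic box-ball system. For $n+m\geq 6$, generic parameters and long enough chains, two gradings give similar transfer matrices if and only if they differ by a rotation or a reflection. In the neutral sector we find cells whose size is quadratic in $\min(n,m)$.
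\end{abstract}

\centerline{Keywords: Algebraic Bethe Ansatz, Lattice Models, Jordan Cells}

\section{Introduction}

Vertex models based on $Sl(n|m)$ and its quantum deformation \cite{PS,KU} acquire new features when some sites carry the dual of the vector representation. Such mixed lattices describe impurities in the $t$-$J$ model \cite{LF}, network models \cite{GA} and spin chains with a non-compact continuum limit \cite{EFS,FM}. Ribeiro and Martins \cite{RM} constructed eigenvalues and eigenvectors of the mixed $U_q[Sl(n|m)]$ transfer matrix by the nested algebraic Bethe ansatz, for each ordering of the bosonic and fermionic states. The Bethe ansatz has since been extended to general highest weight representations \cite{RS,BR}, and its completeness has been proved for rational chains in the vector representation \cite{CLV}.

These works leave two questions open. The first concerns the grading. At $q=1$ a change of grading only relabels the states. At $q\neq1$ the weights depend on the order of the labels, so the gradings define different matrices, and ref.~\cite{RM} gives one Bethe ansatz for each of them. The Bethe equations are related by particle-hole transformations \cite{TS,GS}, but this does not relate the operators or their eigenvectors, see also the remarks in \cite{CA}. The second question is whether the transfer matrix is diagonalizable. Jordan cells are known in Temperley-Lieb superspin chains \cite{GRSV}, in the open XXZ chain at roots of unity \cite{GN} and in eclectic chains \cite{NW}. We know of no such result for the present model at generic $q$, where periodic boundary conditions break the quantum group symmetry.

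In this paper we extend the solution of \cite{RM} in both directions. We construct operators that carry the Bethe vectors of one grading to eigenvectors in any other, and we prove that the spectrum never depends on the grading. We then show that in general the eigenvectors do not span the space of states, and we construct Jordan cells. Their sizes do depend on the grading, which allows us to decide which gradings are equivalent.

Several of our tools come from earlier work. The intertwiners are traces over $q$-oscillators, as in the reductions of the tetrahedron equation \cite{BS,SE,KOS}. Ref.~\cite{KOS} also shows that $R$-matrices with permuted gradings are similar. For labels of equal parity the intertwiners play the role of the dynamical Weyl group \cite{TV,EV}. The cancellation of a boson against a fermion is a trigonometric version of cohomological reduction \cite{CCMS,CA}. The idea of obtaining Jordan chains from limits of Bethe vectors appears in \cite{GN,NW}.

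The plan is as follows. Section \ref{model} defines the model. Section \ref{inter} constructs the intertwiners. Section \ref{cells} computes Jordan cells and classifies the gradings, and section \ref{neutral} treats the neutral sector. Our conclusions are in section \ref{concl}. Two auxiliary facts are proved in Appendices A and B.

\section{The vertex model}\label{model}

There are $N=n+m$ ordered labels $\alpha$, of which $n$ are bosonic ($p_\alpha=0$) and $m$ are fermionic ($p_\alpha=1$). The grading is the corresponding word in the letters $\B$ and $\F$. We set
\begin{equation}
s_\alpha=(-1)^{p_\alpha},\qquad \kappa_\alpha=s_\alpha q^{s_\alpha},\qquad
\omega=q-q^{-1}=\kappa_\alpha-\kappa_\alpha^{-1}.
\end{equation}
The Perk-Schultz matrix is $\check R(y)=\sigma-y\sigma^{-1}$, where
\begin{equation}
\sigma\ket{\alpha\alpha}=\kappa_\alpha\ket{\alpha\alpha},\qquad
\sigma\ket{\alpha\beta}=\ket{\beta\alpha}+\omega[\alpha>\beta]\ket{\alpha\beta}\quad(\alpha\neq\beta).
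\end{equation}
Here $[\alpha>\beta]$ is $1$ if $\alpha>\beta$ and $0$ otherwise. All tensor products are ordinary ones, and $R=P\check R$ with $P$ the permutation. The Lax operators of a vector site and of a dual site are
\begin{equation}
{\cal L}^{(1)}(y)=R(y),\qquad {\cal L}^{(2)}(y)=(q-y/q)(1/q-qy)\,[R(y)^{-1}]^{t_2},
\label{laxdef}
\end{equation}
where $t_2$ transposes the quantum space. Put $E_{\alpha\beta}=e_{\alpha\beta}$ on a vector site and $E_{\alpha\beta}=-e_{\beta\alpha}$ on a dual site. In both cases the entries in the auxiliary space are
\begin{equation}
{\cal L}_{\alpha\alpha}(y)=\kappa_\alpha^{E_{\alpha\alpha}}-y\,\kappa_\alpha^{-E_{\alpha\alpha}},\qquad
{\cal L}_{\alpha\beta}(y)=\omega\,y^{[\alpha>\beta]}E_{\beta\alpha}\quad(\alpha\neq\beta).
\label{lax}
\end{equation}

For $L_1$ vector sites and $L_2$ dual sites in any arrangement, with $L=L_1+L_2$, the commuting transfer matrices are
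\begin{equation}
T(y)=\sum_\alpha x_\alpha{\cal T}_{\alpha\alpha}(y),\qquad
{\cal T}(y)={\cal L}_L(y/z_L)\cdots{\cal L}_1(y/z_1).
\end{equation}
The $z_j$ are inhomogeneities and the $x_\alpha$ are twists. A sector is specified by the conserved charges $\mu_\alpha=\sum_jE^{(j)}_{\alpha\alpha}$. We call a label neutral if its charge is zero.

By the {\em periodic model} we mean the choice
\begin{equation}
z_j=1\ \mbox{(vector sites)},\qquad z_j=w\ \mbox{(dual sites)},\qquad x_\alpha=s_\alpha^{1+\mu_\alpha}.
\label{periodic}
\end{equation}
This is the model of \cite{RM} with $y=e^{2\lambda}$ and $w=q^2e^{-2\rho}$, up to a normalization and a diagonal change of basis. The twist accounts for the Grassmann signs. Passing to ordinary tensor products turns the supertrace into the twist $s_\alpha^{1+f}$, where $f=\sum_\beta p_\beta\mu_\beta$. Removing the signs $(-1)^{p_\alpha p_\beta}$, $\alpha\neq\beta$, from $\check R$ as in \cite{CPR} gives a further factor $s_\alpha^{f-\mu_\alpha}$. Throughout, ``generic'' means outside a proper algebraic subset of the parameters, which may depend on $N$ and $L$.

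We shall use three elementary equivalences.
\begin{itemize}
\item[(i)] Moving the first label to the last place is a similarity transformation. It is achieved by conjugating with $y^{e_{11}}$ in the auxiliary space and with $z_j^{E_{11}}$ on site $j$. We therefore regard the grading as a cyclic word.
\item[(ii)] By the Yang-Baxter equation, conjugation with ${\cal L}^{(2)}(1/w)$ exchanges neighbouring vector and dual sites of the periodic model. This matrix is invertible for generic $w$, and then the arrangement of the sites is immaterial.
\item[(iii)] By (\ref{lax}), the transpose of $T(y)$ is the transfer matrix with both the labels and the sites in reversed order.
\end{itemize}

We also need an invariant of cyclic words. Delete simultaneously all pairs $\B\F$ of consecutive letters, which shortens every run of equal letters by one. Repeat until at most one kind of letter remains. Suppose that there are $h$ steps and that $r_1\geq\dots\geq r_h$ pairs are deleted in them. The partition $\pi$ conjugate to $(r_1,\dots,r_h)$ is the {\em soliton content} of the word, and $\pi_1=h$. It lists the soliton lengths of the periodic box-ball system \cite{YYT}. For example, $\B^n\F^m$ has $\pi=(\min(n,m))$, while $(\B\F)^m$ has $\pi=(1,\dots,1)$.

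It is convenient to cut the cycle just before a letter that is never deleted or, if there is none, just before a $\B$ deleted in the last step. No deleted pair then straddles the cut. We call such a cut {\em good}.

\section{Intertwiners between gradings}\label{inter}

Fix two labels $\alpha<\beta$ that are neighbours in the order. A prime denotes the model in which $\beta$ precedes $\alpha$, with the parities and twists still attached to the same labels.

We introduce an oscillator with states $\ket{k}$ and number operator $\bk$. We take $k\in\{0,1\}$ if $p_\alpha\neq p_\beta$, and $k\geq0$ if $p_\alpha=p_\beta$. It is acted on by
\begin{equation}
A^+\ket{k}=\ket{k+1},\qquad
A^-\ket{k}=\omega\sum_{j=0}^{k-1}(\kappa_\alpha\kappa_\beta)^j\,\ket{k-1},
\end{equation}
where states outside the range are zero. Let $t$ and $\bar t$ be the $N\times N$ matrices that equal the identity except in the $(\alpha,\beta)$ block, where
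\begin{equation}
t=\begin{pmatrix}\kappa_\alpha^{\bk}&A^-\\ A^+&\kappa_\beta^{\bk}\end{pmatrix},\qquad
\bar t=\begin{pmatrix}\kappa_\alpha^{\bk}&-\kappa_\alpha A^+\\ -\kappa_\alpha A^-&\kappa_\alpha^2\kappa_\beta^{\bk}\end{pmatrix}.
\label{tt}
\end{equation}
Multiplication shows that $\bar t$ is the inverse of $t$ transposed in its label indices,
\begin{equation}
\sum_c\bar t_{ac}\,t_{bc}=\delta_{ab},\qquad \sum_a t_{ab}\,\bar t_{ac}=\delta_{bc}.
\label{inv}
\end{equation}

The basic relation is $\sigma' t_1t_2=t_1t_2\,\sigma$. Its components that involve a third label hold because $\alpha$ and $\beta$ are neighbours. The other components say that $t_{\alpha\alpha}$ and $t_{\beta\beta}$ commute and that, for $\gamma=\alpha,\beta$,
\begin{equation}
t_{\gamma\gamma}A^\pm=\kappa_\gamma^{\pm1}A^\pm t_{\gamma\gamma},\qquad
[A^-,A^+]=\omega\,t_{\alpha\alpha}t_{\beta\beta},\qquad
(\kappa_\alpha-\kappa_\beta)(A^\pm)^2=0 .
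\end{equation}
All of these hold, so $R'\,t_1t_2=t_2t_1R$. Rewriting this as $t_1t_2R^{-1}=R'^{-1}t_2t_1$ and transposing the second space gives ${\cal L}^{(2)\prime}\,t_1\bar t_2=\bar t_2t_1{\cal L}^{(2)}$.

Let ${\bf t}$ be the product over the sites $1,\dots,L$, from left to right, of $t$ on each vector site and $\bar t$ on each dual site. Iterating the two local relations we obtain
\begin{equation}
\sum_b{\cal T}'_{ab}(y)\,t_{bc}\,{\bf t}=\sum_b{\bf t}\,t_{ab}\,{\cal T}_{bc}(y).
\end{equation}
Put $\zeta=x_\beta/x_\alpha$, so that $x_a t_{ab}\,\zeta^{\bk}=x_b\,\zeta^{\bk}t_{ab}$. We multiply on the left by $x_a\zeta^{\bk}\bar t_{ac}$, sum over $a$ and $c$, and take the trace over the oscillator. The first identity (\ref{inv}) simplifies the left side. Cyclicity of the trace and the second identity simplify the right side. The outcome is
\begin{equation}
T'(y)\,S=S\,T(y),\qquad S=\tr\big[\zeta^{\bk}\,{\bf t}\big].
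\label{S}
\end{equation}
For equal parities this is read, for the moment, as an identity of power series in $\zeta$. The operator $S$ preserves the charges and is independent of $y$ and of the $z_j$.

Consider first opposite parities. Let $S'$ be the operator for the reverse move, built from $t'$ with a second oscillator and with $\zeta^{-1}$. Then $S'S$ is a trace of the same form, with $\zeta^{\bk-\bk'}$ in place of $\zeta^{\bk}$. It has $u=t't$ on the vector sites and the inverse transpose of $u$ on the dual sites, where
\begin{align}
u_{\alpha\alpha}&=\kappa_\alpha^{\bk'+\bk}+A'^+A^+, &
u_{\alpha\beta}&=\kappa_\alpha^{\bk'}A^-+A'^+\kappa_\beta^{\bk},\nonumber\\
u_{\beta\alpha}&=A'^-\kappa_\alpha^{\bk}+\kappa_\beta^{\bk'}A^+, &
u_{\beta\beta}&=\kappa_\beta^{\bk'+\bk}+A'^-A^-.
\end{align}
With $\xi=\ket{11}+(1-\kappa_\alpha^2)\ket{00}$, these operators and $\zeta^{\bk-\bk'}$ preserve the flag
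\begin{equation}
\mathbb{C}\xi\ \subset\ {\rm span}\{\xi,\ket{10},\ket{01}\}\ \subset\ \mathbb{C}^4 .
\end{equation}
On its three successive quotients $u_{\alpha\beta}$ and $u_{\beta\alpha}$ vanish. The pair $(u_{\alpha\alpha},u_{\beta\beta})$ takes the values $(1,\kappa_\beta^2)$, $(\kappa_\alpha,\kappa_\beta)$ and $(\kappa_\alpha^2,1)$, and $\zeta^{\bk-\bk'}$ has the traces $1$, $\zeta+\zeta^{-1}$ and $1$. Adding the three contributions gives
\begin{equation}
S'S=\big(\kappa_\alpha^{\mu_\alpha}+\zeta\kappa_\beta^{\mu_\beta}\big)
\big(\kappa_\alpha^{\mu_\alpha}+\zeta^{-1}\kappa_\beta^{\mu_\beta}\big).
\label{SS}
\end{equation}
For the twist (\ref{periodic}) the right side is $(q^{s_\alpha\mu_\alpha}-q^{s_\beta\mu_\beta})^2$.

By (\ref{SS}), $T$ and $T'$ are similar for generic twists. Their characteristic polynomials are polynomials in the twists, so they agree for all twists. Any two gradings are connected by exchanges of this kind, and we have reached our first result.

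\begin{result}\label{R1}
For every $q\neq0$, all inhomogeneities and all twists, the characteristic polynomial of $T(y)$ in each sector is independent of how the bosonic and fermionic labels are interleaved. The same holds for every polynomial in $T(y_1),T(y_2),\dots$. In the periodic model, a product of the operators (\ref{S}) is a similarity between two gradings whenever $q^{\mu_\alpha+\mu_\beta}\neq1$ for all boson-fermion pairs whose order is changed.
\end{result}

Thus every eigenvalue obtained in \cite{RM} for one grading is an eigenvalue in all gradings. Under the stated condition, $S$ also transports each non-zero Bethe vector to a non-zero eigenvector.

We turn to equal parities, with $\kappa=\kappa_\alpha=\kappa_\beta$ and $q$ not a root of unity. Now $\bra{k}{\bf t}\ket{k}$ is a polynomial in $\kappa^k$, so $S$ sums to a rational function $\sum_{j\geq0}S_j/(1-\zeta\kappa^j)$ with finitely many terms. The coefficient $S_0$ is found by setting $\kappa^{\bk}$ to zero in (\ref{tt}). It vanishes unless $\mu_\alpha=\mu_\beta$. In that case it equals $(-\kappa)^{-\mu_\beta}\,\Pi$, where $\Pi$ interchanges $\alpha$ and $\beta$ on all sites. We need two consequences.
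\begin{itemize}
\item[(E1)] If $\mu_\alpha\neq\mu_\beta$, then $S$ is finite at $\zeta=\pm1$. Appendix A shows that it is invertible there for generic $q$.
\item[(E2)] If $\mu_\alpha=\mu_\beta=0$, then $(1-\zeta)\Pi S$ is regular at $\zeta=1$ and equals the identity there. It intertwines $T(y)$ with the transfer matrix of the same grading in which $x_\alpha$ and $x_\beta$ are interchanged.
\end{itemize}
In particular, in the periodic model with generic $q$, a neutral label can be moved past any non-neutral label by a similarity transformation.

\section{Jordan cells and equivalence of gradings}\label{cells}

We now consider the periodic model with $L_1,L_2\geq1$ and generic $q$ and $w$, in a sector with
\begin{equation}
\sum_\alpha|\mu_\alpha|=L-2 .
\label{sub}
\end{equation}
In the impurity model, $L_2=1$, these are all the sectors without negative charges. Put $\mu^\pm_\alpha=\max(\pm\mu_\alpha,0)$. In a basis state, the label $\alpha$ occupies $\mu_\alpha^+$ vector sites and $\mu_\alpha^-$ dual sites. The one exception is an {\em extra label} $\gamma$, which occupies one more site of each kind.

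Let $Z$ be the set of neutral labels. By (i) and section \ref{inter} we may assume that they come first, and that their cyclic word starts at a good cut. The states with a given extra label $\gamma\in Z$ span a space ${\cal K}$ which does not depend on $\gamma$, of dimension
\begin{equation}
d_\mu=\frac{L_1!\,L_2!}{\prod_\alpha|\mu_\alpha|!}.
\end{equation}
The sector is $(\mathbb{C}^Z\otimes{\cal K})\oplus{\cal K}'$, where ${\cal K}'$ contains the states whose extra label is not neutral.

By (ii) we may place the vector sites first. Since ${\cal L}^{(1)}(1)=\omega P$, the operator $T(1)/\omega^{L_1}$ is a cyclic shift of the vector sites, followed by the twisted monodromy of the dual sites with site $1$ as auxiliary space. Taking the power $L_1$ and writing $v=1/w$, we get
\begin{equation}
T(1)^{L_1}=\omega^{L_1^2}\,\Omega,\qquad \Omega=X\prod_{j,j'}{\cal L}^{(2)}_{jj'}(v).
\end{equation}
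The ordered product contains each pair of a vector site $j$ and a dual site $j'$ exactly once. The operator $X$ is the product of the twists of the vector sites. It equals $x_\gamma$ for the extra label $\gamma$, because $\mu_\alpha(1+\mu_\alpha)$ is even. Each factor multiplies a pair of different labels by $1-v$, while
\begin{equation}
{\cal L}^{(2)}(v)\ket{\gamma\gamma}=(\kappa_\gamma^{-1}-v\kappa_\gamma)\ket{\gamma\gamma}
-\omega\sum_{\alpha\neq\gamma}v^{[\alpha>\gamma]}\ket{\alpha\alpha}.
\end{equation}

If the extra label is neutral, nothing changes until the two sites that carry it meet. If they leave that meeting with a neutral label, nothing changes afterwards. Every other history passes through non-neutral labels. Its weight, apart from $X$, does not depend on which neutral labels occur at its ends, because all of them precede the non-neutral ones. Therefore
\begin{equation}
\Omega=\begin{pmatrix}\theta\,U\otimes1+{\bf s}{\bf 1}^t\otimes G_0&\ {\bf s}\otimes G_1\\[2pt]
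{\bf 1}^t\otimes G_2&G_3\end{pmatrix},\qquad \theta=(1-v)^{L_1L_2}.
\label{block}
\end{equation}
Here the $G_i$ do not depend on the neutral word, ${\bf s}=(s_\gamma)_{\gamma\in Z}$ and ${\bf 1}=(1)_{\gamma\in Z}$. The matrix $U$ acts on $\mathbb{C}^Z$ by
\begin{equation}
(Uf)_j=q^{-s_j}f_j-s_j\,\omega\,g_{j+1},\qquad g_j=\sum_{i\geq j}f_i .
\end{equation}
It follows that
\begin{equation}
\big((U-q)f\big)_j=\begin{cases}-\omega\,g_j&\mbox{if $j$ is bosonic,}\\ \ \ \omega\,g_{j+1}&\mbox{if $j$ is fermionic.}\end{cases}
\label{Uq}
\end{equation}

Call $(j,j+1)$ a peak if it carries the letters $\B\F$. Let ${\cal N}$ be spanned by the vectors $e_j-e_{j+1}$ of all peaks. Let ${\cal W}\supset{\cal N}$ be the subspace on which $f_j+f_{j+1}=0$ for all peaks. Eq.~(\ref{Uq}) gives three facts.
\begin{itemize}
\item ${\cal N}=\ker(U-q)\cap\ker{\bf 1}^t$.
\item ${\cal W}$ is invariant under $U$ and contains ${\bf s}$, and $U$ acts as $q^{-1}$ on $\mathbb{C}^Z/{\cal W}$.
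\item On ${\cal W}/{\cal N}$, the objects $U$, ${\bf s}$ and ${\bf 1}^t$ become those of the word with all peaks deleted.
\end{itemize}
Hence $\Omega$ is block triangular with three diagonal blocks. They are $\theta q$ on ${\cal N}\otimes{\cal K}$, the operator $\Omega$ of the shorter word, and the scalar $\theta q^{-1}$. After $h$ steps we have split off the eigenvalue $\theta q$ with multiplicity $d_\mu(r_1+\dots+r_h)$. What remains is the operator $\Omega$ of a model whose neutral labels, if any, all have the same parity.

This last operator does not have the eigenvalue $\theta q$. Indeed, $\Omega/\theta$ becomes triangular for $v\to0$ and for $v\to\infty$, with diagonal entries $q^{-s_\gamma(|\mu_\gamma|+1)}$ and $q^{s_\gamma(|\mu_\gamma|+1)}$ respectively. The value $q$ requires a neutral fermion in the first limit and a neutral boson in the second. At least one of these is absent, so $\theta q$ is not an eigenvalue for generic $w$.

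Now let ${\cal U}$ be the largest $U$-invariant subspace of $\ker{\bf 1}^t$ on which $U-q$ is nilpotent. It lies in ${\cal W}$, and the kernel of $U-q$ on it is ${\cal N}$. The quotient ${\cal U}/{\cal N}$ is the same subspace for the shorter word. By induction, the kernel of $(U-q)^j$ on ${\cal U}$ has dimension $r_1+\dots+r_j$, so the Jordan type of $U$ on ${\cal U}$ is $\pi$. By (\ref{block}), $\Omega$ acts on ${\cal U}\otimes{\cal K}$ as $\theta U\otimes1$. Comparing dimensions, this is the whole generalized eigenspace for $\theta q$. Taking a power does not alter the sizes of Jordan cells with non-zero eigenvalue, so the conclusion passes to $T(1)$.

\begin{result}\label{R2}
Consider the periodic model with generic $q$ and $w$ in a sector (\ref{sub}). Let $\pi$ be the soliton content of the cyclic word formed by the neutral labels. The Jordan cells of $T(1)$ whose eigenvalues satisfy
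\[
\Lambda^{L_1}=q\,\omega^{L_1^2}(1-1/w)^{L_1L_2}
\]
have the sizes $\pi_1,\pi_2,\dots$, each repeated exactly $d_\mu$ times.
\end{result}

The cells are explicit. For the neutral word $\B^h\F^h$ the space ${\cal U}$ has the basis $f^{(j)}=e_{h+1-j}-e_{h+j}$, with $1\leq j\leq h$, and
\begin{equation}
(U-q)f^{(j)}=\omega\big(f^{(1)}+\dots+f^{(j-1)}\big).
\end{equation}
For $(\B\F)^h$ it is spanned by the $h$ eigenvectors $e_{2j-1}-e_{2j}$.

We can now classify the gradings. Call two gradings {\em equivalent} if, under some parity-preserving bijection of the labels, their periodic transfer matrices are similar for each $y$ in each sector. By (i)--(iii), and because a matrix is similar to its transpose, gradings related by a rotation or a reflection are equivalent.

For the converse, assume $N\geq6$ and $L\geq N-2$. Choose any two bosons and any two fermions to be neutral. The remaining labels can be given non-zero charges with $\sum\mu^+_\alpha=L_1-1$ and $\sum\mu^-_\alpha=L_2-1$. In Result \ref{R2} we then have $\pi=(1,1)$ if the two pairs interlace on the cycle, and $\pi=(2)$ if they do not. An equivalence must therefore preserve interlacing.

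Interlacing determines the cyclic word up to reflection. Two labels of equal parity lie in the same run exactly when no pair of the other parity interlaces with them, so the runs are determined. If there are at most four runs, this fixes the word. Otherwise, any two bosonic runs divide the fermionic runs into two sides, and interlacing determines this division. A fermionic run is alone on its side exactly when the two bosonic runs are its neighbours. This fixes the cycle of runs.

\begin{result}\label{R3}
Let $n+m\geq6$, $L_1,L_2\geq1$ and $L\geq n+m-2$, with $q$ and $w$ generic. Two gradings are equivalent if and only if they differ by a rotation or a reflection. If moreover $\min(n,m)\geq2$, then $T(1)$ is not diagonalizable in any grading.
\end{result}

For the last assertion, note that two labels of the minority parity divide the cycle into two arcs. One of the arcs contains two labels of the other parity, which gives $\pi=(2)$. For $N=4,5$ there are at most two cyclic words up to reflection. When there are two, their soliton contents are $(2)$ and $(1,1)$, and the neutral sector of the two-site chain separates them.

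\section{The neutral sector}\label{neutral}

We next take $L_1=L_2$ and $\mu=0$, with $q$ not a root of unity. This is the zero-charge sector of the alternating chain, and for long chains it is not covered by (\ref{sub}). The substitution $q\to-1/q$ interchanges bosons and fermions, and it only changes the sign of $T(y)$ in this sector. We may thus assume $n\geq m\geq1$. Let $h=\pi_1$ be the length of the longest soliton of the grading. Fix $y$, and let $\chi$ be the minimal polynomial of $T(y)$.

We use the following cancellation, proved in Appendix B. Let two neighbouring labels have opposite parities and opposite twists. Let $T_{\rm red}$ be the transfer matrix without these labels, and let $\iota$ be the inclusion of the basis states that do not contain them. Then, for every polynomial $f$,
\begin{equation}
\iota^t\,f\big(T(y)\big)\,\iota=f\big(T_{\rm red}(y)\big).
\label{cancel}
\end{equation}

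Start the grading at a good cut. A pair deleted at step $j>1$ encloses a pair deleted at step $j-1$. So there is a chain of $h$ nested pairs, and no longer one. No pair outside this chain encloses a member of it. The other pairs can therefore be cancelled by (\ref{cancel}), from the inside out. We conclude that $\chi$ annihilates the periodic transfer matrix of a model with $n-m$ unpaired bosons and a consecutive block of labels
\begin{equation}
\B_1\cdots\B_h\,\F_h\cdots\F_1 .
\end{equation}
In this model we give $\B_j$ the twist $e^{\phi_j}$ and $\F_j$ the twist $-e^{\phi_j}$. We write $T(\phi)$ for the resulting transfer matrix, so that $\chi(T(0))=0$.

Let $\tau_i$ interchange $\phi_i$ and $\phi_{i+1}$. Applying (E2) to $\B_i\B_{i+1}$ and to $\F_{i+1}\F_i$ gives operators $V_i(\phi)$, analytic near $\phi=0$, such that
\begin{equation}
V_i(\phi)\,T(\phi)=T(\tau_i\phi)\,V_i(\phi),\qquad V_i=1\ \mbox{ at }\ \phi_i=\phi_{i+1}.
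\end{equation}
On vector-valued power series $\psi(\phi)$ we define
\begin{equation}
(D_i\psi)(\phi)=\frac{\psi(\phi)-V_i(\phi)^{-1}\psi(\tau_i\phi)}{\phi_i-\phi_{i+1}},\qquad
\Phi(\psi)=\big(D_{i_1}\cdots D_{i_\ell}\psi\big)(0),
\end{equation}
where $\tau_{i_1}\cdots\tau_{i_\ell}$ is a reduced word for the longest permutation. Each $D_i$ commutes with $T(\phi)$ and with symmetric functions of $\phi$. It differs from the ordinary divided difference by terms that do not lower the degree.

Let $I$ be the ideal of $\mathbb{C}[[\phi]]$ generated by the symmetric polynomials without constant term, and let $\Delta=\prod_{i<j}(\phi_i-\phi_j)$. We recall two standard facts \cite{BGG}. The ordinary divided differences along a reduced word for the longest permutation send $\Delta$ to $h!$. The elements of $\mathbb{C}[[\phi]]/I$ annihilated by all $\phi_j$ are the multiples of $\Delta$. The first fact and the properties of the $D_i$ give
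\begin{equation}
\Phi\big(T(\phi)\psi\big)=T(0)\Phi(\psi),\qquad \Phi(I\psi)=0,\qquad \Phi(\Delta\psi)=h!\,\psi(0).
\label{Phi}
\end{equation}

These relations turn twisted eigenvectors into generalized eigenvectors of the periodic model. Let $\psi(\phi)$ be an eigenvector that is regular at $\phi=0$, such as a regular twisted Bethe vector, with eigenvalue $\Lambda(\phi)$. Then the vectors $\psi_f=\Phi(f\psi)$, with $f\in\mathbb{C}[[\phi]]/I$, satisfy
\begin{equation}
T(0)\,\psi_f=\psi_{f\Lambda},\qquad \psi_\Delta=h!\,\psi(0).
\end{equation}

To bound the cells without any assumption on Bethe vectors, we use (\ref{Phi}) differently. Consider the series $\psi$ with $\Phi(f\psi)=0$ for all $f$. Modulo $I$ they form a module that contains no non-zero vector $\Delta\psi_0$ with $\psi_0$ constant. By the second standard fact this module is zero. Since $\chi(T(0))=0$, every series $\chi(T(\phi))\psi$ is of this kind, so the entries of $\chi(T(\phi))$ lie in $I$.

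For $1\leq k\leq h$ we now cancel the $h-k$ innermost pairs by (\ref{cancel}). Writing $T_k$ for the transfer matrix that remains, we arrive at
\begin{equation}
\chi\big(T_k(\phi_1,\dots,\phi_k)\big)\equiv0\pmod I .
\label{key}
\end{equation}
Every homogeneous $f\in I$ satisfies $f(\partial)\Delta=0$, because a symmetric operator of positive order maps $\Delta$ to an antisymmetric polynomial of lower degree. On the other hand, the degree of $\Delta(\phi+\epsilon c)$ in $\epsilon$ is the number of pairs $i<j$ with $c_i\neq c_j$. Hence
\begin{equation}
\Big(\sum_jc_j\phi_j\Big)^d\in I\quad\Longrightarrow\quad d>\#\{i<j:\ c_i\neq c_j\}.
\label{nil}
\end{equation}

We first take $k=1$. By (\ref{key}) and (\ref{nil}), $\chi(T_1(\phi_1))=O(\phi_1^h)$. The derivative of $\tr T_1$ at $\phi_1=0$ is $\tr({\cal T}_{\B\B}-{\cal T}_{\F\F})$, for the labels $\B_1$ and $\F_1$. Only constant auxiliary paths contribute to this trace, which equals
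\begin{equation}
\big[(1-y)(1-y/w)\big]^{L_1}\big(g(b_\B)-g(b_\F)\big),\qquad
b_\alpha=\frac{(1-y\kappa_\alpha^{-2})(1-y\kappa_\alpha^2/w)}{(1-y)(1-y/w)} .
\end{equation}
Here $g(b)=\sum b^{\nu}$ is a sum over the basis states of the sector, and $\nu$ is the number of vector sites carrying a given label. We have $g'(1)>0$ and $b_\B-b_\F=y(q^2-q^{-2})(1-1/w)+O(y^2)$. For $w\neq1$ the derivative is therefore non-zero for all but finitely many $y$. Some branch $\Lambda(\phi_1)$ of the eigenvalues then satisfies $|\Lambda(\phi_1)-\Lambda(0)|\geq c|\phi_1|$ with $c>0$. Since $\chi(\Lambda(\phi_1))=O(\phi_1^h)$, the root $\Lambda(0)$ of $\chi$ has multiplicity at least $h$.

Now let $k$ be any divisor of $L_1$ with $k\leq h$, and write $L_1=kl$. We shall exhibit a simple eigenvalue of the reduced model $T_k$. Place the vector sites first, and let ${\cal M}$ and $\bar{\cal M}$ be the monodromies of the vector and dual sites. As $w\to\infty$, the commuting operators
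\begin{equation}
T_k(y_0),\qquad \frac{T_k(wv_0)}{(-wv_0)^{L_1}},\qquad \frac{T_k(\sqrt w)}{(-\sqrt w)^{L_1}},
\label{three}
\end{equation}
where the argument now denotes $y$, have finite limits. By (\ref{lax}) these limits are block triangular with respect to the occupation numbers $\nu_\alpha$, which are the same for the vector and the dual sites. Their diagonal blocks are
\begin{equation}
\sum_\alpha x_\alpha\kappa_\alpha^{-\nu_\alpha}{\cal M}_{\alpha\alpha}(y_0),\qquad
\sum_\alpha x_\alpha\kappa_\alpha^{-\nu_\alpha}\bar{\cal M}_{\alpha\alpha}(v_0),\qquad
\sum_\alpha x_\alpha\kappa_\alpha^{-2\nu_\alpha}.
\label{lim}
\end{equation}

Take $\phi=0$, a transcendental $q\in(-1,0)$, and $0<y_0<1<v_0$. Consider the block with $\nu_\alpha=l$ for each of the $k$ fermions and $\nu_\alpha=0$ for the bosons. The third expression in (\ref{lim}) takes a value on this block that it takes on no other. On this block the bosonic terms of the first two expressions are scalars.

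Since $\kappa_\F>1$, the fermionic weights are all positive on the vector sites and all negative on the dual sites. The fermionic terms also contain every transposition of two different labels. Up to a sign, they are therefore irreducible non-negative matrices, acting on the vector sites and on the dual sites respectively. The product of their Perron-Frobenius vectors belongs to a simple joint eigenvalue of the three limits.

For large $w$ and small $\phi$, a suitable linear combination of (\ref{three}) thus has a simple eigenvalue. Its eigenvector $\psi(\phi)$ is analytic and non-zero, and it is an eigenvector of all $T_k(y)$, with eigenvalue $\Lambda(y;\phi)$. By (\ref{lim}),
\begin{equation}
\frac{\Lambda(\sqrt w;\phi)}{(-\sqrt w)^{L_1}}\ \longrightarrow\ n-m+(1-q^{2l})\sum_{j=1}^ke^{\phi_j},
\end{equation}
locally uniformly in $\phi$. On a non-empty open set of complex parameters $(q,w,y)$, the derivatives $c_j=\partial\Lambda/\partial\phi_j$ at $\phi=0$ are consequently non-zero for all $j\leq k$. They vanish for $j>k$.

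Applying (\ref{key}) to $\psi(\phi)$ gives $\chi(\Lambda(y;\phi))\in I$. Let $d$ be the multiplicity of the root $\Lambda(y;0)$ of $\chi$. The other factors of $\chi$ are invertible series, so $(\Lambda(y;\phi)-\Lambda(y;0))^d\in I$. Taking the part of lowest degree and using (\ref{nil}) gives $d>k(h-k)$. The size of the largest Jordan cell is constant for generic parameters, so this bound holds generically.

\begin{result}\label{R4}
Consider the periodic model with $L_1=L_2\geq1$ in the sector $\mu=0$. Let $h\geq1$ be the length of the longest soliton of the grading.
\begin{itemize}
\item[(a)] If $q$ is not a root of unity and $w\neq1$, then for all but finitely many $y$ the matrix $T(y)$ has a Jordan cell of size at least $h$.
\item[(b)] If $k\leq h$ divides $L_1$, then for generic $(q,w,y)$ it has a Jordan cell of size at least $k(h-k)+1$.
\end{itemize}
\end{result}

Part (a) includes the symmetric point $\rho=i\gamma(\frac{n-m}{2}-1)$, $q=e^{-i\gamma}$, of \cite{RM} when $n\neq m$. For the standard grading $h=\min(n,m)$, and part (b) gives cells of size at least $\lfloor h^2/4\rfloor+1$ whenever $\lfloor h/2\rfloor$ divides $L_1$.

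\section{Conclusions}\label{concl}

We have shown that the mixed $U_q[Sl(n|m)]$ vertex models of all gradings share one spectrum, and we have given the operators that relate their eigenvectors. Any grading may therefore be used to compute eigenvalues and their multiplicities. This freedom does not extend to the Jordan structure. Under the conditions of Result \ref{R3}, the inequivalent models are in one-to-one correspondence with the cyclic words up to reflection. When in addition $\min(n,m)\geq2$, no set of Bethe eigenvectors can be a basis.

We have not determined the Jordan form at every eigenvalue, and the sizes in Result \ref{R4} are lower bounds. We have also not decided whether the periodic model is generically diagonalizable for $\min(n,m)=1$. It would be interesting to know which cells survive in the local Hamiltonians and in the continuum limit, where they would appear as logarithms that depend on the grading.

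\appendix
\section*{Appendix A: Invertibility for equal parities}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $p_\alpha=p_\beta$, $\mu_\alpha\neq\mu_\beta$ and $\zeta=\pm1$. The operator $S$ does not act on sites with other labels, so we omit them. Call a site up if it is a vector site with label $\alpha$ or a dual site with label $\beta$, and down otherwise. The number of up sites minus the number of down sites is $\mu_\alpha-\mu_\beta$.

Put $a=-\kappa A^-$, so that $a\ket{k}=(1-\kappa^{2k})\ket{k-1}$. Rescaling rows and columns does not affect the invertibility of $S$. In the basis (up, down) it brings both matrices (\ref{tt}) to either of the forms
\begin{equation}
\begin{pmatrix}\kappa^{\bk}&a\\ A^+&-\kappa^{\bk+1}\end{pmatrix},\qquad
\begin{pmatrix}-\kappa^{\bk+1}&a\\ A^+&\kappa^{\bk}\end{pmatrix}.
\end{equation}
Suppose that $\mu_\alpha>\mu_\beta$ and use the first form. Each term of the trace contains a diagonal entry, so the term with initial state $\ket{k}$ is $O(\kappa^{k-L})$ for large $k$. The series is therefore analytic at $\kappa=0$.

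At $\kappa=0$ the outgoing spins determine the motion of the oscillator and the incoming spins. The oscillator moves as $k\to k+1$ at a down spin and as $k\to\max(k-1,0)$ at an up spin. The complete passage has the form $k\to\max(k-\mu_\alpha+\mu_\beta,k_0)$, which has exactly one fixed point. Each row of $S$ thus has exactly one non-zero entry. Running the oscillator backwards from the incoming spins shows the same for each column. Hence $\det S$ is a non-zero rational function of $\kappa$. For $\mu_\alpha<\mu_\beta$ one uses the second form, with the roles of up and down, and of incoming and outgoing, exchanged.

\section*{Appendix B: Cancellation of a boson-fermion pair}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

Let $\alpha<\beta$ be neighbours of opposite parity with $x_\beta=-x_\alpha$. Take two basis states $\ket{c}$ and $\ket{c'}$ that do not contain these labels. Reading the lattice by columns gives
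\begin{equation}
\bra{c'}T(y)^p\ket{c}=\tr_{(\mathbb{C}^N)^{\otimes p}}\big[x^{\otimes p}M_L\cdots M_1\big],
\label{col}
\end{equation}
where $x={\rm diag}(x_1,\dots,x_N)$. For a vector site,
\begin{equation}
M_j=(\bra{c'_j}\otimes1)\,\check R_{12}\cdots\check R_{p,p+1}\,(1\otimes\ket{c_j}).
\end{equation}
For a dual site, (\ref{laxdef}) shows that $M_j$ is proportional to
$(1\otimes\bra{c_j})(\check R_{12}\cdots\check R_{p,p+1})^{-1}(\ket{c'_j}\otimes1)$.

Let $K$ be diagonal, with $K_\alpha=\kappa_\alpha^{-1}$, $K_\beta=\kappa_\beta=-K_\alpha$ and all other entries equal to $1$. Define
\begin{equation}
Q=\sum_{i=1}^pK^{\otimes(i-1)}\otimes e_{\alpha\beta}\otimes1^{\otimes(p-i)} .
\end{equation}
A check on two factors shows that $Q$ commutes with $\sigma$. Since $c_j$ and $c'_j$ differ from $\alpha$ and $\beta$, it commutes with every $M_j$. It anticommutes with $x^{\otimes p}$, and hence with the operator $Y$ inside the trace (\ref{col}).

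Both $Y$ and $Q$ preserve the number of factors that carry $\alpha$ or $\beta$. Where this number is positive, let $\eta$ act as $e_{\beta\alpha}$ on the first such factor. Since $K$ anticommutes with $e_{\beta\alpha}$, we have $Q\eta+\eta Q=1$. On this subspace, therefore,
\begin{equation}
\tr Y=\tr(YQ\eta)+\tr(QY\eta)=0 .
\end{equation}
Only auxiliary states without $\alpha$ and $\beta$ contribute to (\ref{col}). By charge conservation these labels then occur on no edge of the lattice, and (\ref{col}) equals $\bra{c'}T_{\rm red}(y)^p\ket{c}$. This proves (\ref{cancel}) for generic $y$, and hence for all $y$.

\begin{thebibliography}{99}
\bibitem{PS} J.H.H. Perk and C.L. Schultz, Phys. Lett. A 84 (1981) 407.
\bibitem{KU} P.P. Kulish, J. Sov. Math. 35 (1986) 2648.
\bibitem{LF} J. Links and A. Foerster, J. Phys. A 32 (1999) 147.
\bibitem{GA} R.M. Gade, J. Phys. A 32 (1999) 7071.
\bibitem{EFS} F.H.L. Essler, H. Frahm and H. Saleur, Nucl. Phys. B 712 (2005) 513.
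\bibitem{FM} H. Frahm and M.J. Martins, arXiv:1012.1753.
\bibitem{RM} G.A.P. Ribeiro and M.J. Martins, arXiv:nlin/0512035.
\bibitem{RS} E. Ragoucy and G. Satta, arXiv:0706.3327.
\bibitem{BR} S. Belliard and E. Ragoucy, arXiv:0804.2822.
\bibitem{CLV} D. Chernyak, S. Leurent and D. Volin, Commun. Math. Phys. 391 (2022) 969.
\bibitem{TS} Z. Tsuboi, Physica A 252 (1998) 565.
\bibitem{GS} F. G\"ohmann and A. Seel, Czech. J. Phys. 53 (2003) 1041.
\bibitem{CA} C. Candu, arXiv:1012.0050.
\bibitem{GRSV} A.M. Gainutdinov, N. Read, H. Saleur and R. Vasseur, arXiv:1409.0167.
\bibitem{GN} A.M. Gainutdinov and R.I. Nepomechie, arXiv:1603.09249.
\bibitem{NW} J.M. Nieto Garc\'{\i}a and L. Wyss, arXiv:2112.13883.
\bibitem{BS} V.V. Bazhanov and S.M. Sergeev, J. Phys. A 39 (2006) 3295.
\bibitem{SE} S.M. Sergeev, arXiv:0805.4653.
\bibitem{KOS} A. Kuniba, M. Okado and S. Sergeev, arXiv:1503.08536.
\bibitem{TV} V. Tarasov and A. Varchenko, Int. Math. Res. Not. 2000, no. 15, 801.
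\bibitem{EV} P. Etingof and A. Varchenko, arXiv:math/0011001.
\bibitem{CCMS} C. Candu, T. Creutzig, V. Mitev and V. Schomerus, JHEP 05 (2010) 047.
\bibitem{CPR} D. Chang, I. Phillips and L. Rozansky, arXiv:hep-th/9207075, Appendix A.
\bibitem{YYT} D. Yoshihara, F. Yura and T. Tokihiro, arXiv:nlin/0208042.
\bibitem{BGG} I.N. Bernstein, I.M. Gelfand and S.I. Gelfand, Russian Math. Surveys 28:3 (1973) 1.
\end{thebibliography}

\end{document}
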